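\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\Cb}{\mathcal C_b}
\newcommand{\Oo}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}[1]{\llbracket #1\rrbracket}
\renewcommand{\tilde}{\widetilde}

\begin{document}

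\title[Rough SDEs by induction on partitions]{Rough stochastic differential equations\\ by induction on partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friz, Hocquet and L\^e on existence, uniqueness, exponential integrability and local Lipschitz stability for rough stochastic differential equations, under the original hypotheses. The proof is Davie's induction on finite partitions, run in a norm in which an It\^o integral has the size of a drift. It needs neither a theory of rough stochastic integration nor a fixed-point theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An It\^o equation
\[
dY_t=b_t(Y_t)\,dt+\sigma_t(Y_t)\,dB_t
\]
with bounded Lipschitz coefficients can be solved by showing that Euler's scheme is Cauchy in $L_2$. Davie \cite{Dav07} showed that Lyons' rough differential equations \cite{Lyo98},
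\[
dY_t=f(Y_t)\,d\X_t,\qquad \X=(X,\XX),
\]
can be solved almost as directly. One adds a second-order term to the scheme and bounds the remainder by induction on the number of steps.

Friz, Hocquet and L\^e \cite{FHL} gave an intrinsic meaning to the \emph{rough stochastic differential equation} (RSDE)
\begin{equation}\label{eq:rsde}
dY_t=b_t(Y_t)\,dt+\sigma_t(Y_t)\,dB_t+(f_t,f'_t)(Y_t)\,d\X_t,\qquad Y_0=\xi,
\end{equation}
which contains both. Here $\X$ is a deterministic $\alpha$-H\"older rough path, $\frac13<\alpha\le\frac12$, all coefficients may be random, and $f'$ describes how $f$ follows $X$ in time. Our purpose is to give a direct proof of their main theorem, which reads informally as follows.

\begin{theorem}[Friz--Hocquet--L\^e]\label{thm:main}
Let $b,\sigma$ be progressive, bounded and Lipschitz. Let $f$ have spatial regularity $\Cb^\gamma$ with $\gamma>1/\alpha$, and let $f$ and $Df$ be stochastically controlled by $X$. Then \eqref{eq:rsde} has a unique solution, in the local and equivalently in the integral sense. The increments of the solution have all exponential moments, and the solution is a locally Lipschitz function of $(\xi,b,\sigma,f,f',\X)$.
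\end{theorem}

The precise statements are Theorem~\ref{thm:exist}, Corollary~\ref{cor:exp} and Theorem~\ref{thm:stab}. They contain Theorem~4.6, Corollary~4.8 and Theorem~4.9 of \cite{FHL} for the whole range of exponents; Remark~\ref{rem:dictionary} matches the hypotheses. The two senses of solution are identified in Proposition~\ref{prop:integral}.

\medskip
\emph{The method.} We estimate one object, the remainder $J_{s,t}$ in the local expansion of $Y_t-Y_s$, in the norm
\[
N_{s,t}(U)=\frac{\|U\|}{(t-s)^{1/2}}+\frac{\|\E(U|\F_s)\|}{t-s}.
\]
In this norm, Lebesgue and It\^o integrals of bounded integrands both have size at most a constant. A sum over disjoint intervals is bounded by a constant times its largest term.

Suppose that $N_{s,u}(J_{s,u})\le1$. Then $J_{s,u}$ is no worse than the It\^o terms, and Taylor's formula gives
\[
N_{s,t}(J_{s,t}-J_{s,u}-J_{u,t})\lesssim(t-s)^\eps
\]
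for some $\eps>0$, together with a Lipschitz version of this bound. This is Lemma~\ref{lem:local}, the only place where we expand the coefficients. Its hypothesis concerns a shorter interval than its conclusion. On a finite partition the a priori bound therefore follows by induction, and the Lipschitz version then compares any two approximate solutions. Comparing two Euler schemes gives existence. Comparing two solutions gives uniqueness and stability.

The proof in \cite{FHL} first extends the stochastic sewing lemma to mixed moments and uniform convergence. It then constructs the rough stochastic integral, proves continuity of integration and of composition on spaces of stochastic controlled rough paths, and derives an a priori bound from a quadratic inequality. A fixed-point argument with two metrics and a separate stability argument follow. Here the induction replaces the quadratic inequality, one comparison replaces the last two arguments, and neither the integral nor the spaces have to be constructed. The only result we use beyond basic probability is the Burkholder--Davis--Gundy (BDG) inequality.

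\medskip
\emph{Earlier work.} The induction, and the construction of solutions from a scheme, are Davie's \cite{Dav07}. Lemma~\ref{lem:sew} is a finite form of L\^e's stochastic sewing lemma \cite{Le20} and uses his martingale decomposition. For deterministic sewing on a grid see \cite{LT19}, and for stochastic sewing of approximate flows see \cite{ABC24}.

From \cite{FHL} we take the notion of solution and the important idea of measuring a single process by conditional moments and a difference by ordinary moments. Lemma~\ref{lem:local} does the work of their composition estimates (Lemma~3.11 and Proposition~3.13 there), and \eqref{eq:taylor} is a regrouping of their expansion. Their proof of uniqueness at critical regularity also follows Davie and bounds a difference of remainders in terms of itself, but it relies on the theory described above. The scheme \eqref{eq:scheme} is, up to the treatment of time in $b$ and $\sigma$, the one proposed in their introduction, where its analysis is announced as forthcoming.

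The older approaches by flow transformation \cite{CDFO13} and by a joint lift of $B$ and $\X$ \cite{DOR15} need more regular coefficients. Pathwise convergence of an Euler scheme for RSDEs, viewed as random rough equations, is proved in \cite{AKLP23}. Among later works, Allan and Pieper \cite{AP24} extend the sewing lemma, the integral and the well-posedness theorem of \cite{FHL} to noise with jumps. Dause, Friz and Pieper \cite{DFP26} give a fixed-point argument in a space of martingales, for $f$ deterministic or linear. They derive its key stability estimate from the mixed-moment theory. Huber \cite{Hub26} defines solutions by the remainder bounds alone, as we do, and uses the theorem of \cite{FHL} to construct weak solutions for unbounded coefficients.

\medskip
\noindent\textbf{Scope.} The proof also gives a strong rate for the scheme, equal to $3\alpha-1$ for the most regular coefficients. We do not revisit the results of \cite{FHL} that lie outside Theorem~\ref{thm:main}, such as the critical case $\gamma=1/\alpha$, the rough It\^o formula and weak solutions.

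\medskip
\noindent\textbf{Notation.} All times lie in $[0,T]$. We write $\delta Y_{s,t}=Y_t-Y_s$ and $\delta J_{s,u,t}=J_{s,t}-J_{s,u}-J_{u,t}$. A partition $\pi$ is a finite set of times containing the endpoints of the interval in question. Its \emph{cells} $[u,v]\in\pi$ are the intervals between consecutive points, and $|\pi|$ is its mesh. The spaces $V,\bar V,W$ are normed and finite-dimensional. For a function $g$ on $W$ and $\mu\in(0,1]$, let $[g]_\mu$ be the H\"older seminorm. The norms of $\Cb^\mu$ and $\Cb^{1+\mu}$ are $|g|_\mu=|g|_\infty+[g]_\mu$ and $|g|_{1+\mu}=|g|_\infty+|Dg|_\mu$. Constants $C$, and those implicit in $\lesssim$, depend only on $T$, the three spaces, and the numbers $m,\alpha,\beta,\kappa,\nu,M$ introduced below.

\section{Preparations}

\subsection{The data}
Fix a complete probability space with a filtration $\{\F_t\}$ such that $\F_0$ contains the null sets, and an $\{\F_t\}$-Brownian motion $B$ in $\bar V$. Write $\E_s=\E(\,\cdot\,|\F_s)$. Fix $m\in[2,\infty)$, and for $n\in\{m,\infty\}$ put
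\[
\|U\|_{s;n}=\big\|(\E_s|U|^m)^{1/m}\big\|_n .
\]
Then $\|U\|_m=\|U\|_{s;m}\le\|U\|_{s;\infty}\le\|U\|_{t;\infty}$ for $s\le t$, and
\begin{equation}\label{eq:G}
\|U\|_{s;\infty}\le K\quad\Longleftrightarrow\quad\|\one_GU\|_m\le K\|\one_G\|_m\ \text{ for all }G\in\F_s .
\end{equation}
Fix exponents
\[
\tfrac13<\alpha\le\tfrac12,\quad0<\beta\le\alpha,\quad0<\nu\le1,\quad0<\kappa\le\nu\beta,\qquad\eps:=\alpha+\beta+\kappa-1>0 .
\]
We shall use freely that $\eps\le\kappa\le\beta\le\alpha$ and $\frac12+\eps\le\alpha+\beta\le1$.

The \emph{data} of \eqref{eq:rsde} are as follows. The initial value $\xi$ is $\F_0$-measurable with values in $W$, and need not be integrable. The rough path consists of deterministic $X_t\in V$ and $\XX_{s,t}\in V\otimes V$ satisfying Chen's relation $\delta\XX_{s,u,t}=\delta X_{s,u}\otimes\delta X_{u,t}$. The coefficients $b_t,\sigma_t,f_t,f'_t$ are random functions from $W$ to $W$, $\mathcal L(\bar V,W)$, $\mathcal L(V,W)$, $\mathcal L(V\otimes V,W)$. As in \cite{FHL}, they are strongly progressively measurable, with values in $\Cb,\Cb,\Cb^{1+\nu},\Cb^\nu$ respectively. We put
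\[
R^f_{s,t}=\delta f_{s,t}-f'_s\,\delta X_{s,t}.
\]
Conditional expectations of random functions are taken in Bochner's sense.

For deterministic $A_{s,t}$ let $|A|_p=\sup_{s<t}(t-s)^{-p}|A_{s,t}|$. For random functions $A_{s,t}$ let $\bk{A}_{p;n}=\sup_{s<t}(t-s)^{-p}\|\,|A_{s,t}|_\infty\|_{s;n}$. Writing $\E_\bullet R$ for $(s,t)\mapsto\E_sR_{s,t}$, set
\[
\|g,g',R\|_{(n)}=\sup_t\big\|\,|g_t|_{1+\nu}+|g'_t|_\nu\big\|_n+\bk{\delta g}_{\beta;n}+\bk{\delta Dg}_{\kappa;n}+\bk{\delta g'}_{\kappa;n}+\bk{\E_\bullet R}_{\beta+\kappa;n}.
\]

\begin{definition}
Fix $M<\infty$. The data are \emph{bounded} if
\[
|\delta X|_\alpha+|\XX|_{2\alpha}+\sup_t\big\|\,|b_t|_\infty+|\sigma_t|_\infty\big\|_\infty+\|f,f',R^f\|_{(\infty)}\le M .
\]
They are \emph{Lipschitz} if, in addition, $(Df,Df')$ is measurable in the same sense as $(f,f')$ and
\[
\sup_t\big\|[b_t]_1+[\sigma_t]_1\big\|_\infty+\|Df,Df',DR^f\|_{(\infty)}\le M .
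\]
\end{definition}

Whenever two sets of data appear, \emph{the first is Lipschitz and the second, marked with bars, is bounded}. If $U$ is any object attached to the first, then $\bar U$ is its counterpart for the second, and $\tilde U=U-\bar U$. The distance between the data is
\[
\theta=\big\|\,|\tilde\xi|\wedge1\big\|_m+|\delta\tilde X|_\alpha+|\tilde\XX|_{\alpha+\beta}+\sup_t\big\|\,|\tilde b_t|_\infty+|\tilde\sigma_t|_\infty\big\|_m+\|\tilde f,\tilde f',\tilde R^f\|_{(m)} .
\]

\begin{remark}\label{rem:dictionary}
In the notation of \cite{FHL}, Theorem~4.6 there assumes that $b,\sigma$ are random bounded Lipschitz functions and that
\[
(f,f')\in\mathbf D^{2\alpha}_XL_{m,\infty}\Cb^\gamma,\qquad(Df,Df')\in\mathbf D_X^{\alpha,\alpha''}L_{m,\infty}\Cb^{\gamma-1},
\]
where $\gamma>1/\alpha$ and $2\alpha+\alpha''>1$. Such data are Lipschitz with $\beta=\alpha$, $\nu=(\gamma-2)\wedge1$ and $\kappa=(\nu\alpha)\wedge\alpha''$.

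Theorem~4.9 there has exponents $\gamma\in(2,3]$, $\beta\le\alpha$ and $\beta'$ with $\alpha+(\gamma-1)\beta>1$ and $\alpha+\beta+\beta'>1$. Take $\nu=\gamma-2$ and $\kappa=(\nu\beta)\wedge\beta'$, which is the number called $\beta''$ there. Then $\eps>0$, the first set of data is Lipschitz and the second is bounded. Up to constant factors, our $M$ is theirs and our $\theta$ is the right-hand side of their stability estimate.
\end{remark}

\subsection{Sewing on a finite partition}
For $s<t$ and $n\in\{m,\infty\}$ define
\[
N^n_{s,t}(U)=(t-s)^{-1/2}\|U\|_{s;n}+(t-s)^{-1}\|\E_sU\|_n .
\]
Clearly $N^m_{s,t}\le N^\infty_{s,t}$.

\begin{lemma}\label{lem:sum}
Let $n\in\{m,\infty\}$ and $s<t$.
\begin{enumerate}
\item[(i)] If $[u_i,v_i]$ are finitely many non-overlapping subintervals of $[s,t]$ and each $U_i$ is $\F_{v_i}$-measurable, then $N^n_{s,t}(\sum_iU_i)\lesssim\max_iN^n_{u_i,v_i}(U_i)$.
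\item[(ii)] For progressive $\phi,\psi$,
\[
N^n_{s,t}\Big(\int_s^t\phi_r\,dr+\int_s^t\psi_r\,dB_r\Big)\lesssim\sup_{r\in[s,t]}\big(\|\phi_r\|_{s;n}+\|\psi_r\|_{s;n}\big).
\]
\item[(iii)] If $U_k\to U$ in probability, then $N^n_{s,t}(U)\le\liminf_kN^n_{s,t}(U_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K$ be the maximum. Then $\|\sum_i\E_{u_i}U_i\|_n\le K(t-s)$. What remains is a sum of martingale differences, which is annihilated by $\E_s$. By the BDG and Minkowski inequalities,
\[
\Big\|\sum_i(U_i-\E_{u_i}U_i)\Big\|_m\lesssim\Big(\sum_i\|U_i\|_m^2\Big)^{1/2}\le K(t-s)^{1/2}.
\]
This settles $n=m$. For $n=\infty$, apply the first of these inequalities to $\one_GU_i$ with $G\in\F_s$, and use \eqref{eq:G}. Part (ii) follows in the same way, the two integrals playing the roles of the two sums. In (iii) we may assume that $(U_k)$ is bounded in $L_m$, hence convergent in $L_1$. The claim then follows from Fatou's lemma and \eqref{eq:G}.
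\end{proof}

\begin{lemma}\label{lem:sew}
Let $\pi$ be a partition of $[s,t]$. For $u\le v$ in $\pi$ let $J_{u,v}$ be $\F_v$-measurable, with $J_{u,u}=0$. Suppose that $p>0$ and $N^n_{a,c}(\delta J_{a,u,c})\le K(c-a)^p$ for all $a<u<c$ in $\pi$. Then, with constants that also depend on $p$,
\begin{align}
N^n_{s,t}\Big(J_{s,t}-\sum_{[u,v]\in\pi}J_{u,v}\Big)&\lesssim K(t-s)^p,\label{eq:sew1}\\
N^n_{s,t}(J_{s,t})&\lesssim\max_{[u,v]\in\pi}N^n_{u,v}(J_{u,v})+K(t-s)^p.\label{eq:sew2}
\end{align}
\end{lemma}

\begin{proof}
Call $[s,t]$ the block of generation $0$. In a block $[a,c]$, pick a cell $[u,v]$ containing its midpoint and write
\[
J_{a,c}=J_{a,u}+J_{u,v}+J_{v,c}+\delta J_{a,u,c}+\delta J_{u,v,c}.
\]
Those of $[a,u]$ and $[v,c]$ that are not single points are blocks of the next generation. The procedure ends when every cell has been picked once. Thus $J_{s,t}-\sum J_{u,v}$ is the sum of $\delta J_{a,u,c}+\delta J_{u,v,c}$ over all blocks, and a term with two equal indices vanishes. The blocks of generation $k$ do not overlap and have length at most $2^{-k}(t-s)$. By Lemma~\ref{lem:sum}(i), applied to each of the two kinds of term, they contribute at most $CK2^{-kp}(t-s)^p$. Summing over $k$ gives \eqref{eq:sew1}, and Lemma~\ref{lem:sum}(i) then gives \eqref{eq:sew2}.
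\end{proof}

\subsection{A maximal inequality}
Kolmogorov's criterion does not apply to our solutions when $m\alpha\le1$. We use the following variant of its proof.

\begin{lemma}\label{lem:chain}
Let $I$ be a process in $W$ such that $|\delta I_{s,t}|\le\zeta_s(t-s)^\alpha+A_{s,t}$ a.s.\ for each $s<t$, where
\[
\|\zeta_0\|_m\le K,\qquad\|\delta\zeta_{s,t}\|_m\le K(t-s)^\beta,\qquad\|A_{s,t}\|_m\le K(t-s)^{1/2+\eps}.
\]
Then $I$ has a continuous modification, and it satisfies $\|\sup_t|\delta I_{0,t}|\|_m\lesssim K$.
\end{lemma}

\begin{proof}
Let $\pi_k$ divide $[0,T]$ into $2^k$ equal cells. Since $m\ge2$, the maximum of $2^k$ random variables has $L_m$-norm at most $2^{k/2}$ times the largest of their norms. Each point of $\pi_k$ is reached from $0$ using at most one cell from each of $\pi_0,\dots,\pi_k$. Hence
\[
\big\|\max_{u\in\pi_k}|\zeta_u|\big\|_m\lesssim K(k+1)2^{k(1/2-\beta)}.
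\]
So $\Delta_k=\max_{[u,v]\in\pi_k}|\delta I_{u,v}|$ satisfies $\|\Delta_k\|_m\lesssim K(k+1)2^{-k\eps}$. The piecewise linear interpolations of $I$ along $\pi_k$ and $\pi_{k-1}$ differ by at most $\Delta_k$, so they converge uniformly a.s. The limit is a modification of $I$, because $I$ is continuous in probability. It stays within $\sum_k\Delta_k$ of $I_0$.
\end{proof}

\section{Analysis of the remainder}

To a progressive process $Y$ with $Y_0=\xi$ we attach
\begin{gather*}
Z_t=f_t(Y_t),\qquad Z'_t=Df_t(Y_t)Z_t+f'_t(Y_t),\qquad S_t=\int_0^tb_r(Y_r)\,dr+\int_0^t\sigma_r(Y_r)\,dB_r,\\
R^Y_{s,t}=\delta Y_{s,t}-Z_s\delta X_{s,t},\qquad R^Z_{s,t}=\delta Z_{s,t}-Z'_s\delta X_{s,t},
\end{gather*}
and the \emph{remainder}
\[
J_{s,t}=\delta Y_{s,t}-\delta S_{s,t}-Z_s\delta X_{s,t}-Z'_s\XX_{s,t}.
\]
Chen's relation gives
\begin{equation}\label{eq:chen}
\delta J_{s,u,t}=R^Z_{s,u}\,\delta X_{u,t}+\delta Z'_{s,u}\,\XX_{u,t}.
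\end{equation}
A second progressive process $\bar Y$, with $\bar Y_0=\bar\xi$, is always paired with the barred data.

\subsection{Local estimates}
We estimate sizes and differences together. Given a time $s$ and numbers $h\in(0,T]$ and $\Lambda\ge0$, write $U=\Oo(h^p)$ if
\[
\|U\|_{s;\infty}+\|\bar U\|_{s;\infty}\lesssim h^p\quad\text{(size bound)},\qquad\|\tilde U\|_m\lesssim\Lambda h^p\quad\text{(difference bound)}.
\]
If $U=\Oo(h^p)$ and $A=\Oo(h^q)$, then their product, in either order, satisfies
\begin{enumerate}
\item[(P1)] $UA=\Oo(h^{p+q})$, provided $U$ and $\bar U$ are $\F_s$-measurable;
\item[(P2)] $\E_s(UA)=\Oo(h^{p+q})$;
\item[(P3)] $UA=\Oo(h^{p\wedge q})$, provided $|U|,|\bar U|,|A|,|\bar A|\lesssim1$.
\end{enumerate}
Indeed, $UA-\bar U\bar A=\tilde UA+\bar U\tilde A$, which makes (P3) clear. In (P1) we have $\|\tilde UA\|_m\le\|\tilde U\|_m\|A\|_{s;\infty}$ and $|U|,|\bar U|\lesssim h^p$. For (P2), apply the conditional Cauchy--Schwarz inequality to each product and use $m\ge2$. For instance, $\|\E_s(\tilde UA)\|_m\le\|\tilde U\|_m\|A\|_{s;\infty}$.

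We also use the elementary inequality
\begin{equation}\label{eq:lip}
|g(y)-\bar g(\bar y)|\le2|g|_1\big(|y-\bar y|\wedge1\big)+|g-\bar g|_\infty .
\end{equation}

\begin{lemma}\label{lem:local}
Let $s<u\le t$ and $h=t-s$. Suppose that $N^\infty_{s,u}(J_{s,u})\le1$, $N^\infty_{s,u}(\bar J_{s,u})\le1$ and
\[
\theta+\sup_{r\in[s,u]}\|\delta\tilde Y_{0,r}\|_m+N^m_{s,u}(\tilde J_{s,u})\le\Lambda .
\]
Then
\begin{equation}\label{eq:local}
\begin{aligned}
Z_r,Z'_r&=\Oo(1)\ \ (s\le r\le u),&\quad\delta Y_{s,u}&=\Oo(h^\alpha),&\quad\E_sR^Y_{s,u}&=\Oo(h^{\alpha+\beta}),\\
\delta Z_{s,u}&=\Oo(h^\beta),&\delta Z'_{s,u}&=\Oo(h^\kappa),&\E_sR^Z_{s,u}&=\Oo(h^{\beta+\kappa}),
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:dJ}
N^\infty_{s,t}(\delta J_{s,u,t})\lesssim h^\eps,\qquad N^m_{s,t}(\delta\tilde J_{s,u,t})\lesssim\Lambda h^\eps .
\end{equation}
The size bounds in \eqref{eq:local} and the first bound in \eqref{eq:dJ} hold for a single process with bounded data, assuming only $N^\infty_{s,u}(J_{s,u})\le1$.
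\end{lemma}

\begin{proof}
Two-parameter quantities without indices are taken over $[s,u]$. Each size bound below is deduced from earlier size bounds and the boundedness of the data, which accounts for the last assertion.

\smallskip
\emph{Step 1: the increment of $Y$.} For $r\in[s,u]$ we have $\||\tilde Y_r|\wedge1\|_m\le\Lambda$. By \eqref{eq:lip},
\[
g_r(Y_r)=\Oo(1)\qquad\text{for }g\in\{b,\sigma,f,Df,f'\}.
\]
Thus $Z_r,Z'_r=\Oo(1)$, by (P3). By Lemma~\ref{lem:sum}(ii) and the hypotheses on $J$, the sum $Q=\delta S+J$ satisfies $Q=\Oo(h^{1/2})$ and $\E_sQ=\Oo(h)$. Also $\delta X=\Oo(h^\alpha)$ and $\XX=\Oo(h^{\alpha+\beta})$, and likewise over $[u,t]$. Since $R^Y=Z'_s\XX+Q$ and $\delta Y=Z_s\delta X+R^Y$, rule (P1) gives the first line of \eqref{eq:local}.

\smallskip
\emph{Step 2: increments of the coefficients.} For a field $g$ and $w\in W$ put
\[
\nabla_wg(y)=g_u(y+w)-g_s(y),\qquad\text{so that}\qquad|\nabla_wg|_\infty\le|\delta g|_\infty+[g_s]_\mu|w|^\mu .
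\]
Let $(g,\mu,p)$ be one of $(f,1,\beta)$, $(Df,\nu,\kappa)$, $(f',\nu,\kappa)$. Let $w=\tau\,\delta Y$ and $\bar w=\tau\,\delta\bar Y$ with $\tau\in[0,1]$. We claim that, uniformly in $\tau$,
\begin{equation}\label{eq:nabla}
\nabla_wg(Y_s)=\Oo(h^p).
\end{equation}
As $\alpha\mu\ge p$, Step 1 and Jensen's inequality bound $\||w|^\mu\|_{s;\infty}$ and $\||\bar w|^\mu\|_{s;\infty}$ by $Ch^p$. The size bound follows. The same estimate, applied to $g$, $Dg$ and $\tilde g$, gives
\[
\big\|\,|\nabla_{\bar w}g|_\infty+|\nabla_{\bar w}Dg|_\infty\big\|_{s;\infty}\lesssim h^p,\qquad\big\|\,|\nabla_{\bar w}\tilde g|_\infty\big\|_m\lesssim\theta h^p .
\]
For $Dg$ we used that the first data are Lipschitz, and for $\tilde g$ that $[\tilde g_s]_\mu$ is $\F_s$-measurable. Now replace $w$ by $\bar w$, and then apply \eqref{eq:lip} to the functions $\nabla_{\bar w}g$ and $\nabla_{\bar w}\bar g$. Since $D\nabla_{\bar w}g=\nabla_{\bar w}Dg$, we obtain
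\begin{multline*}
|\nabla_wg(Y_s)-\nabla_{\bar w}\bar g(\bar Y_s)|\le|Dg_u|_\infty|\delta\tilde Y|\\
+2\big(|\nabla_{\bar w}g|_\infty+|\nabla_{\bar w}Dg|_\infty\big)\big(|\tilde Y_s|\wedge1\big)+|\nabla_{\bar w}\tilde g|_\infty .
\end{multline*}
Each term has $L_m$-norm at most $C\Lambda h^p$; for the middle one, condition on $\F_s$. This proves \eqref{eq:nabla}.

Taking $\tau=1$ and writing $P=Df(Y)$, we get $\delta Z=\Oo(h^\beta)$ and $\delta P,\,\delta(f'(Y))=\Oo(h^\kappa)$. By (P1) and (P3),
\[
\delta Z'=P_s\,\delta Z+\delta P\,Z_s+\delta P\,\delta Z+\delta(f'(Y))=\Oo(h^\kappa).
\]

\smallskip
\emph{Step 3: the conditional mean of $R^Z$.} Put $H=\int_0^1\nabla_{\tau\delta Y}Df(Y_s)\,d\tau$, which is $\Oo(h^\kappa)$ by \eqref{eq:nabla}. Then $f_u(Y_u)-f_u(Y_s)=(P_s+H)\delta Y$, and therefore
\begin{equation}\label{eq:taylor}
R^Z=P_sR^Y+H\,\delta Y+R^f(Y_s).
\end{equation}
By (P1) and (P2), the first two terms have conditional means $\Oo(h^{\alpha+\beta})$ and $\Oo(h^{\alpha+\kappa})$. The third has conditional mean $\varphi(Y_s)$, where $\varphi=\E_sR^f$. This is clear if $Y_s$ takes finitely many values, and follows in general by approximation and bounded convergence. Since $D\varphi=\E_sDR^f$, the assumptions on the data give
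\[
|\varphi|_\infty+|\bar\varphi|_\infty\lesssim h^{\beta+\kappa},\qquad|D\varphi|_\infty\lesssim h^{\beta+\kappa},\qquad\big\|\,|\tilde\varphi|_\infty\big\|_m\le\theta h^{\beta+\kappa}.
\]
So $\varphi(Y_s)=\Oo(h^{\beta+\kappa})$ by \eqref{eq:lip}, which completes the proof of \eqref{eq:local}.

Finally, $R^Z=\delta Z-Z'_s\delta X=\Oo(h^\beta)$. By \eqref{eq:chen} and (P1), we have $\delta J_{s,u,t}=\Oo(h^{\alpha+\beta})$ and $\E_s\delta J_{s,u,t}=\Oo(h^{1+\eps})$. These imply \eqref{eq:dJ}.
\end{proof}

\subsection{Approximate solutions}

\begin{definition}
Let $\pi$ be a partition of $[0,T]$ with $|\pi|\le\eta$. A progressive process $Y$ with $Y_0=\xi$ is an \emph{$\eta$-solution along $\pi$} if, for every cell $[u,v]\in\pi$,
\[
N^\infty_{u,v}(J_{u,v})\le\eta\qquad\text{and}\qquad\sup_{r\in[u,v]}\|\delta Y_{u,r}\|_m\le\eta .
\]
\end{definition}

In the next two propositions $\ell\in(0,1]$ is a small constant, fixed in their proofs, and $\eta\le\ell/2$.

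\begin{proposition}[A priori bound]\label{prop:apriori}
Let $Y$ be an $\eta$-solution along $\pi$ for bounded data. For $s<t$ in $\pi$ with $t-s\le\ell$,
\[
N^\infty_{s,t}(J_{s,t})\le C\big(\eta+(t-s)^\eps\big)\le1 .
\]
\end{proposition}

\begin{proof}
We use induction on the number of cells in $[s,t]$. If $a<u<c$ lie in $\pi\cap[s,t]$, then $[a,u]$ has fewer cells than $[s,t]$, so $N^\infty_{a,u}(J_{a,u})\le1$. By Lemma~\ref{lem:local}, $N^\infty_{a,c}(\delta J_{a,u,c})\lesssim(c-a)^\eps$. For a single cell there are no such triples. Now \eqref{eq:sew2} gives the first inequality, with a constant $C$ that depends neither on $\ell$ nor on the number of cells. The second holds if $\ell$ was chosen with $C(\ell+\ell^\eps)\le1$.
\end{proof}

\begin{proposition}[Comparison]\label{prop:compare}
Let $Y$ and $\bar Y$ be $\eta$-solutions along $\pi$ for their respective data. Then
\[
\sup_{r\in[0,T]}\|\delta\tilde Y_{0,r}\|_m\lesssim\eta+\theta\qquad\text{and}\qquad N^m_{s,t}(\tilde J_{s,t})\lesssim\eta+\theta(t-s)^\eps
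\]
for all $s<t$ in $\pi$ with $t-s\le\ell$.
\end{proposition}

\begin{proof}
Put $d_r=\|\delta\tilde Y_{0,r}\|_m$. Fix $a<c$ in $\pi$ with $c-a\le\ell$, and consider the finite number
\[
\Lambda=\theta+\sup_{r\in[a,c]}d_r+\max_{s<t\text{ in }\pi\cap[a,c]}N^m_{s,t}(\tilde J_{s,t}).
\]
By Proposition~\ref{prop:apriori}, Lemma~\ref{lem:local} applies with this $\Lambda$ to all $s<u\le t$ in $\pi\cap[a,c]$. So \eqref{eq:sew2} gives
\begin{equation}\label{eq:compare}
N^m_{s,t}(\tilde J_{s,t})\lesssim\eta+\Lambda(t-s)^\eps .
\end{equation}
If $r\in[a,c]$ and $u$ is the last point of $\pi$ in $[a,r]$, then
\[
d_r\le d_a+\|\delta\tilde Y_{a,u}\|_m+2\eta\le d_a+C\Lambda\ell^\alpha+2\eta .
\]
Hence $\Lambda\le\theta+d_a+C\eta+C\ell^\eps\Lambda$, with $C$ independent of $\ell$. We take $\ell$ so small that also $C\ell^\eps\le\frac12$, and obtain
\[
d_c\le\Lambda\le2(\theta+d_a+C\eta).
\]
Since $|\pi|\le\ell/2$, we can cut $[0,T]$ into at most $1+2T/\ell$ such intervals $[a,c]$. Starting from $d_0=0$, we find $\sup_rd_r\lesssim\eta+\theta$. Thus $\Lambda\lesssim\eta+\theta$ for every choice of $[a,c]$, and \eqref{eq:compare} gives the second claim.
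\end{proof}

\section{Solutions of the equation}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:rsde} is a continuous adapted process $Y$ with $Y_0=\xi$ such that
\begin{equation}\label{eq:sol}
\lim_{h\downarrow0}\ \sup_{0<t-s\le h}N^\infty_{s,t}(J_{s,t})=0 .
\end{equation}
\end{definition}

This is condition (c) in the definition of an $L_{m,\infty}$-integrable solution \cite[Definition~4.2]{FHL}. Condition (a) there, integrability of $b(Y)$ and $\sigma(Y)$, is trivial for bounded data. Condition (b) asks that the bounded progressive pair $(Z,Z')$ be a stochastic controlled rough path,\footnote{As in the proofs of \cite{FHL}, we read membership of the spaces defined there as finiteness of the defining norms.} that is,
\begin{equation}\label{eq:controlled}
\sup_{s<t}\bigg(\frac{\|\delta Z_{s,t}\|_{s;\infty}}{(t-s)^p}+\frac{\|\delta Z'_{s,t}\|_{s;\infty}}{(t-s)^q}+\frac{\|\E_sR^Z_{s,t}\|_\infty}{(t-s)^{p+q}}\bigg)<\infty
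\end{equation}
for some $p,q\in(0,1]$ with $\alpha+(\alpha\wedge p)>\frac12$ and $\alpha+(\alpha\wedge p)+q>1$. The next proposition shows that \eqref{eq:sol} implies \eqref{eq:controlled} with $(p,q)=(\beta,\kappa)$. So the two notions of solution agree.

\begin{proposition}\label{prop:bounds}
Let $Y,\bar Y$ be progressive processes that start from $\xi,\bar\xi$ and satisfy \eqref{eq:sol} for their respective data. For all $s<t$, the estimates \eqref{eq:local} hold with $u=t$, $h=t-s$ and $\Lambda=\theta$, and so do
\[
J_{s,t}=\Oo(h^{1/2+\eps}),\qquad\E_sJ_{s,t}=\Oo(h^{1+\eps}).
\]
The size bounds hold for a single process with bounded data.
\end{proposition}

\begin{proof}
Let $\eta>0$. By \eqref{eq:sol} and the size bound for $\delta Y$ in Lemma~\ref{lem:local}, both processes are $\eta$-solutions along every sufficiently fine partition. Choose one that contains $s$ and $t$, apply Propositions~\ref{prop:apriori} and~\ref{prop:compare}, and let $\eta\downarrow0$. This gives $\sup_r\|\delta\tilde Y_{0,r}\|_m\lesssim\theta$. For $h\le\ell$ it also gives the bounds on $J$, and shows that Lemma~\ref{lem:local} applies with $\Lambda=C\theta$. Only Proposition~\ref{prop:apriori} is needed for the size bounds.

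For $h>\ell$ it suffices to show that all the quantities are $\Oo(1)$. For $\delta Y_{s,t}$, cut $[s,t]$ into at most $1+T/\ell$ intervals of length at most $\ell$. For $Z_r$, $Z'_r$ and $\delta S_{s,t}$, use \eqref{eq:lip} as in Step~1 of Lemma~\ref{lem:local}. The other quantities are obtained from these by sums, multiplication by $\delta X_{s,t}$ or $\XX_{s,t}$, and $\E_s$.
\end{proof}

\begin{proposition}[Integral form]\label{prop:integral}
For bounded data, a continuous adapted process $Y$ with $Y_0=\xi$ is a solution if and only if it satisfies \eqref{eq:controlled}, for some $p,q$ as above, and for every $t$
\begin{equation}\label{eq:integral}
Y_t=\xi+S_t+\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\big(Z_u\delta X_{u,v}+Z'_u\XX_{u,v}\big),
\end{equation}
the limit being taken in probability over partitions of $[0,t]$.
\end{proposition}

The limit in \eqref{eq:integral} is the rough stochastic integral $\int_0^tf_r(Y_r)\,d\X_r$ of \cite{FHL}.

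\begin{proof}
Equation \eqref{eq:integral} says that $\sum_{[u,v]\in\pi}J_{u,v}\to0$ over partitions of every $[0,t]$, or equivalently of every $[s,t]$. For a solution this follows from \eqref{eq:sol} and Lemma~\ref{lem:sum}(i), and we have already seen \eqref{eq:controlled}. Conversely, \eqref{eq:controlled} and \eqref{eq:chen} give $N^\infty_{s,t}(\delta J_{s,u,t})\le K(t-s)^{\eps'}$ for some $K$ and $\eps'>0$. Letting $|\pi|\to0$ in \eqref{eq:sew1} and using Lemma~\ref{lem:sum}(iii), we obtain \eqref{eq:sol}.
\end{proof}

\subsection{Existence and uniqueness}
For a partition $\pi$ of $[0,T]$, define a continuous adapted process by $Y^\pi_0=\xi$ and, for $t$ in a cell $[u,v]$,
\begin{equation}\label{eq:scheme}
\begin{aligned}
Y^\pi_t=Y^\pi_u&+\int_u^tb_r(Y^\pi_u)\,dr+\int_u^t\sigma_r(Y^\pi_u)\,dB_r\\
&+f_u(Y^\pi_u)\,\delta X_{u,t}+(Df_u\,f_u+f'_u)(Y^\pi_u)\,\XX_{u,t}.
\end{aligned}
\end{equation}

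\begin{theorem}\label{thm:exist}
For Lipschitz data, \eqref{eq:rsde} has a solution $Y$, unique up to indistinguishability. Moreover, $\sup_t\|Y_t-Y^\pi_t\|_m\lesssim|\pi|^\eps$ for all sufficiently fine partitions $\pi$.
\end{theorem}

\begin{proof}
Uniqueness is the case $\theta=0$ of Proposition~\ref{prop:bounds}. For existence, all partitions below are taken sufficiently fine.

\smallskip
\emph{Step 1: the scheme is an approximate solution.} For $r$ in a cell $[u,v]\in\pi$ we have $\|\delta Y^\pi_{u,r}\|_{u;\infty}\lesssim|\pi|^\alpha$. The remainder of $Y^\pi$ over that cell is
\[
J^\pi_{u,v}=\int_u^v\big(b_r(Y^\pi_u)-b_r(Y^\pi_r)\big)\,dr+\int_u^v\big(\sigma_r(Y^\pi_u)-\sigma_r(Y^\pi_r)\big)\,dB_r .
\]
By Lemma~\ref{lem:sum}(ii), $Y^\pi$ is a $C|\pi|^\alpha$-solution along $\pi$. Proposition~\ref{prop:apriori} gives
\begin{equation}\label{eq:Jpi}
N^\infty_{s,t}(J^\pi_{s,t})\le1\wedge C\big(|\pi|^\alpha+(t-s)^\eps\big)\qquad\text{for }s,t\in\pi,\ 0<t-s\le\ell .
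\end{equation}

\smallskip
\emph{Step 2: convergence.} Let $\pi'\supset\pi$ and $[u,v]\in\pi$. By \eqref{eq:Jpi} for $\pi'$, we have $N^\infty_{u,v}(J^{\pi'}_{u,v})\lesssim|\pi|^\eps$. For $r\in[u,v]$, split $[u,r]$ at its last point of $\pi'$. Lemma~\ref{lem:local} on the first piece and Step~1 on the second give $\|\delta Y^{\pi'}_{u,r}\|_m\lesssim|\pi|^\alpha$. Thus $Y^\pi$ and $Y^{\pi'}$ are both $C|\pi|^\eps$-solutions along $\pi$. Proposition~\ref{prop:compare} with $\theta=0$ yields
\[
\sup_t\|Y^\pi_t-Y^{\pi'}_t\|_m\lesssim|\pi|^\eps .
\]
Any two partitions have a common refinement. Hence $Y^\pi_t-\xi$ converges in $L_m$ as $|\pi|\to0$, at the stated rate, to a limit $Y_t-\xi$. Along dyadic partitions the convergence is almost sure for each $t$, so we may take $Y$ progressive.

\smallskip
\emph{Step 3: the limit is a solution.} Since $b,\sigma,f,Df,f'$ are bounded and Lipschitz, $J^\pi_{s,t}\to J_{s,t}$ in $L_m$. Using partitions that contain $s$ and $t$, we deduce from \eqref{eq:Jpi} and Lemma~\ref{lem:sum}(iii) that $Y$ satisfies \eqref{eq:sol}. The process $I=Y-S$ obeys $|\delta I_{s,t}|\le C(t-s)^\alpha+|J_{s,t}|$. By Proposition~\ref{prop:bounds} and Lemma~\ref{lem:chain} it has a continuous modification, and so does $Y$. This modification is adapted and leaves $S_t$ and $J_{s,t}$ unchanged a.s., so it is a solution.
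\end{proof}

\begin{corollary}\label{cor:exp}
The solution satisfies $\Gamma:=\sup_{s<t}(t-s)^{-\alpha}\|\E_s|\delta Y_{s,t}|\|_\infty\lesssim1$. With an absolute constant $c$,
\[
\E\exp\Big(\lambda\sup_t|\delta Y_{0,t}|\Big)\le4\exp\big(c(\lambda\Gamma)^{1/\alpha}T\big)\qquad\text{for all }\lambda>0 .
\]
\end{corollary}

\begin{proof}
Combine the size bound for $\delta Y$ in Proposition~\ref{prop:bounds} with Lemma~\ref{lem:JN}. As $1/\alpha<3$, one can take $c=16^3\log4$.
\end{proof}

\subsection{Dependence on the data}

\begin{theorem}\label{thm:stab}
Let $Y$ be the solution for Lipschitz data, and let $\bar Y$ be any solution for a second, bounded set of data at distance $\theta$. Then
\begin{multline*}
\Big\|\sup_t|\delta\tilde Y_{0,t}|\Big\|_m+\sup_t\|\tilde Z_t\|_m\\
+\sup_{s<t}\bigg(\frac{\|\delta\tilde Y_{s,t}\|_m}{(t-s)^\alpha}+\frac{\|\delta\tilde Z_{s,t}\|_m}{(t-s)^\beta}+\frac{\|\E_s\tilde R^Y_{s,t}\|_m}{(t-s)^{\alpha+\beta}}\bigg)\lesssim\theta .
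\end{multline*}
\end{theorem}

The terms after the first make up the distance $\|Y,Y';\bar Y,\bar Y'\|_{X,\bar X;\alpha,\beta;m}$ of \cite{FHL}, where $Y'=Z$.

\begin{proof}
All terms but the first are bounded in Proposition~\ref{prop:bounds}. By \eqref{eq:lip} and the BDG inequality, $\|\sup_t|\tilde S_t|\|_m\lesssim\theta$. The continuous process $I=\tilde Y-\tilde S$ satisfies
\[
|\delta I_{s,t}|\le M\big(|\tilde Z_s|+\theta\big)(t-s)^\alpha+|Z'_s\XX_{s,t}-\bar Z'_s\bar\XX_{s,t}|+|\tilde J_{s,t}| .
\]
By Proposition~\ref{prop:bounds}, Lemma~\ref{lem:chain} applies with $\zeta=M(|\tilde Z|+\theta)$ and $K=C\theta$. It gives $\|\sup_t|\delta I_{0,t}|\|_m\lesssim\theta$.
\end{proof}

\appendix
\section{Exponential moments}

The following John--Nirenberg inequality is classical \cite[Exercise~A.3.2]{SV06}. For the dependence on $\lambda$ see \cite{Le22} and \cite[Proposition~2.8]{FHL}. We include the usual stopping-time proof.

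\begin{lemma}\label{lem:JN}
Let $Y$ be continuous and adapted, with $\E_s|\delta Y_{s,t}|\le\Gamma(t-s)^\alpha$ a.s.\ for all $s\le t$. Then, for every $\lambda>0$,
\[
\E\exp\Big(\lambda\sup_t|\delta Y_{0,t}|\Big)\le4^{\,1+T(16\lambda\Gamma)^{1/\alpha}} .
\]
\end{lemma}

\begin{proof}
Put $K=1/(16\lambda)$ and fix $s<t$ with $\Gamma(t-s)^\alpha\le K$. For a stopping time $\tau$ with values in $[s,t]$ we have $\E(|Y_t-Y_\tau|\,|\F_\tau)\le K$. This is immediate if $\tau$ takes finitely many values, and follows in general by approximation from above and Fatou's lemma. Hence $\E(|Y_{\tau'}-Y_\tau|\,|\F_\tau)\le2K$ for any two such times $\tau\le\tau'$.

Let $\tau_0=s$ and $\tau_{k+1}=t\wedge\inf\{r\ge\tau_k:|Y_r-Y_{\tau_k}|\ge4K\}$. If $\tau_{k+1}<t$, then $\tau_k<t$ and $|Y_{\tau_{k+1}}-Y_{\tau_k}|=4K$. By Markov's inequality and induction, $\P(\tau_k<t\,|\F_s)\le2^{-k}$. On the event $\{\tau_{k-1}<t=\tau_k\}$ we have $\sup_{r\in[s,t]}|\delta Y_{s,r}|\le4Kk$. Since $e^{1/4}<\frac43$,
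\[
\E_s\exp\Big(\lambda\sup_{r\in[s,t]}|\delta Y_{s,r}|\Big)\le\sum_{k\ge1}2^{1-k}e^{k/4}\le4 .
\]
Cut $[0,T]$ into at most $1+T(16\lambda\Gamma)^{1/\alpha}$ such intervals and condition successively.
\end{proof}

\end{document}
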